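\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\fq}{\operatorname{fq}}
\newcommand{\dax}{\operatorname{dax}}
\newcommand{\Dax}{\operatorname{Dax}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{The light bulb theorem for disks via loops of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwartz's $4$-dimensional light bulb theorem for properly embedded disks with a common $\pi_1$-negligible dual sphere. Surgery on the dual turns the two disks into a loop of embedded circles, and this loop contracts when the Freedman--Quinn invariant vanishes. The proof also shows that the self-referential tubes in the original statement can be omitted: the disks themselves are isotopic.
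\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and Motivation}

This paper concerns the passage from homotopy to isotopy for two disks $D_0$ and $D_1$ properly embedded in a smooth, compact, oriented $4$-manifold $X$. A \bit{common dual} for them is an embedded $2$-sphere $G$ with trivial normal bundle that meets each disk once, transversally. For spheres in place of disks, Gabai \cite{G1} and Schneiderman--Teichner \cite{ST} proved that the only obstruction is an invariant of Freedman and Quinn \cite{FQ}. For disks with a dual in $\partial X$, Gabai \cite{G2} found a finer obstruction, the Dax invariant, and realized it by \emph{self-referential} disks. Kosanovi\'c and Teichner \cite{KT1} showed that this obstruction is complete.

Schwartz \cite{S} treated duals in the interior of $X$ that are \bit{$\pi_1$-negligible}, meaning that $\pi_1(X-G)\to\pi_1(X)$ is an isomorphism. Her proof rearranges the Whitney disks of a regular homotopy and then follows the homotopy by tubed surfaces. We use instead a fact about circles. The invariant $\mu$ in its statement is Wall's count of double points, recalled in Section \ref{wall}.

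\begin{lemma}\label{circles}
Let $c$ be a null-homotopic embedded circle in the interior of an oriented $4$-manifold $Y$. If a loop of embedded circles based at $c$ bounds a two-parameter family $F$ of maps $S^1\to \interior Y$ with $\mu(F)=0$, then the loop is null-homotopic through embedded circles.
\end{lemma}

Applied to the manifold obtained by surgering $G$, this gives the following theorem.

\begin{theorem}\label{main}
Let $D_0$ and $D_1$ be properly embedded disks in $X$ that are homotopic rel boundary and have a common $\pi_1$-negligible dual $G\subset\interior X$. If $\fq(D_0,D_1)=0$, then $D_0$ and $D_1$ are smoothly isotopic rel boundary. If they coincide near $G$, the isotopy can be supported away from $G$.
\end{theorem}

The disks must coincide near $G$ for an isotopy supported away from $G$ to exist, so this convention is implicit in \cite{S}, and we adopt it in the next statement. The notation is recalled in Section \ref{wall}.

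\begin{corollary}[Schwartz {\cite[Theorem 0.2]{S}}]\label{schwartz}
Under the same hypotheses, $D_1$ is smoothly isotopic, rel boundary and away from $G$, to a self-referential disk $(D_0)_\omega$, where $\omega\in\Z[\pi_1(X)]$ satisfies $\mathcal D(\omega)=\Dax(D_0,D_1)$ in $\Z[\pi_1(X)\setminus1]/\dax(\pi_3(X))$.
\end{corollary}

Indeed, one can take $\omega=0$. The proof uses general position, isotopy extension, Wall's invariant, and the theorems of Hurewicz and Whitehead. It needs no Whitney moves, no tubed surfaces, and no earlier light bulb theorem.

The closest earlier argument is that of Kosanovi\'c and Teichner \cite{KT1,KT2} for duals in the boundary. They attach a handle along the dual, convert disks into loops of \emph{arcs} by a trick of Cerf, and apply a theorem of Dax \cite{D}. The first half of the proof of Lemma \ref{bulb} is the same trick. What we add is the use of \emph{circles}, which an interior dual supplies directly. Two points on an arc are ordered, and two points on a circle are not. So for a null-homotopic circle the Dax count collapses to the Freedman--Quinn count, and self-referential tubes never appear.

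Lemma \ref{circles} is not new in substance. Kosanovi\'c \cite[\S1.2]{K} computed the fundamental group of the space of circles using Dax's theorem, and found the relation that causes this collapse; see also Budney--Gabai \cite{BG}. We prove the part we need directly, with the spinning construction of Budney \cite{B} as used by Gabai \cite[\S3]{G2}. The homological arguments of Section \ref{modify} adapt ones in \cite[Lemma 2.1 and \S4]{ST}.

\section{Preliminaries}

All manifolds are smooth and oriented, and $X$ is connected. Homotopies and isotopies of disks are rel boundary and keep the interior of the disk in $\interior X$. We write $I=[0,1]$, $\pi=\pi_1(X)$ and $\bar g=g^{-1}$. A tilde denotes a universal cover or a lift to it.

\subsection{The Freedman--Quinn and Dax invariants}\label{wall}

Let $f\colon P\to W$ map a compact $3$-manifold to a $6$-manifold with fundamental group $\pi$. Suppose that $f$ embeds $\partial P$ in $\partial W$, takes interior to interior, and has a chosen lift $\wt f\colon P\to\wt W$. After a perturbation, $f$ is an immersion with finitely many transverse double points. Ordering the preimages $x,y$ of a double point determines a sign $\epsilon$ and an element $g\in\pi$ with $\wt f(x)=g\wt f(y)$. Reversing the order changes $\epsilon g$ to $-\epsilon\bar g$. The sum of these terms is \bit{Wall's invariant}
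\[
\mu(f)\in\Lambda:=\Z[\pi]\big/\langle\,1,\ g+\bar g : g\in\pi\,\rangle ,
\]
where the quotient is one of abelian groups. It is unchanged by homotopies through such maps \cite[Chapter 5]{Wa}. The torsion subgroup of $\Lambda$ is $\Z_2[T]$, where $T$ is the set of elements of order two in $\pi$.

\begin{definition}\label{fq}
Let $h$ be a homotopy from $D_0$ to $D_1$. For a smooth function $\rho\colon D^2\to\R$, the \bit{track} of $h$ is
\[
\widehat h\colon I\times D^2\to I\times\R\times X,\qquad \widehat h(t,x)=(t,\rho(x),h_t(x)).
\]
The \bit{Freedman--Quinn invariant} of $h$ is $\fq(h)=\mu(\widehat h)$, computed with a lift that extends a fixed lift of $\partial D_0$. We write $\fq(D_0,D_1)=0$ if $\fq(h)=0$ for some $h$.
\end{definition}

Any two functions $\rho$ are homotopic, so $\fq(h)$ does not depend on $\rho$. Replacing $\rho$ by $-\rho$ reverses all signs, so $\fq(h)\in\Z_2[T]$.

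If we view $D^2$ as a square and take $\rho$ to be its first coordinate, the second coordinate orders the preimages of each double point. The count then lifts to an element $\Delta(h)\in\Z[\pi\setminus1]$. Thus $\fq(h)$ is the image of $\Delta(h)$ in $\Z_2[T]$, which is the definition used in \cite[\S1.3]{S}. The \bit{Dax invariant} $\Dax(D_0,D_1)$ is the class of $\Delta(h)$ modulo the subgroup $\dax(\pi_3(X))$ of values of $\Delta$ on self-homotopies. It vanishes for isotopic disks, because the track of an isotopy is embedded.

The \bit{self-referential disk} $D_\omega$ is obtained from a disk $D$ by tubing on one unknotted sphere for each term of $\omega\in\Z[\pi]$; see \cite{G2,S}. Our proof uses only that $D_\omega=D$ when $\omega=0$. The homomorphism $\mathcal D$ sends $1$ to $0$, and sends each $g\ne1$ to the class of $g+\bar g$.

\subsection{Surgery on the dual}\label{surgery}

Let $D_0$, $D_1$ and $G$ be as in Theorem \ref{main}. Being homotopic, the disks meet $G$ with the same sign. So an isotopy supported near $G$ makes them coincide near $G$, if they do not already. An isotopy in a collar makes them coincide near $\partial X$.

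Take the domain $D^2$ to be $\{re^{i\theta}:r\le3\}$, and let $B$ be the unit disk. We may choose parametrizations, a tubular neighborhood $B\times S^2$ of $G=0\times S^2$, and a point $p\in S^2$ so that:
\begin{enumerate}
\item each $D_i$ meets $B\times S^2$ in $B\times p$, with $D_i(z)=(z,p)$ for $z\in B$;
\item $D_0$ and $D_1$ agree for $r\ge2$.
\end{enumerate}

Let $Y$ be obtained by gluing $S^1\times B^3$ to $X-G$ along the identification
\begin{equation}\label{glue}
(B-0)\times S^2\cong S^1\times(B^3-0),\qquad (re^{i\theta},v)\longleftrightarrow(\theta,rv).
\end{equation}
Then $X-G=Y-c$, where $c=S^1\times0$. In polar coordinates each disk $D_i$ becomes an embedded annulus
\[
A_i\colon S^1\times[0,3]\to Y,\qquad A_i(\theta,r)=D_i(re^{i\theta})\ \text{ for } r>0,\qquad A_i(\theta,0)=c(\theta).
\]
Put $U=\interior X-G$. Since $c$ has codimension three and $G$ is $\pi_1$-negligible,
\[
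\pi_1(Y)\cong\pi_1(U)\cong\pi .
\]
The circle $c$ is homotopic to a meridian of $G$. This meridian is null-homotopic in $X$, and hence in $U$. Therefore \emph{$c$ is null-homotopic in $Y$}.

\section{Modifying homotopies}\label{modify}

We first move the homotopy off $G$. We use the following theorems of Hurewicz and Whitehead \cite{Wh}. If $Z$ is simply connected, then $\pi_2(Z)\cong H_2(Z)$, and $\pi_3(Z)\to H_3(Z)$ is onto. The kernel of the latter map is generated by the classes $\alpha\circ\eta$, where $\alpha\in\pi_2(Z)$ and $\eta\colon S^3\to S^2$ is the Hopf map.

\begin{lemma}\label{off}
For every homotopy $h$ from $D_0$ to $D_1$ there is another, $h'$, with $\fq(h')=\fq(h)$, which is constant for $r\le1$ and for $r\ge2$ and maps the annulus $1\le r\le2$ into $U$ at all times.
\end{lemma}

\begin{proof}
By negligibility, the preimage $\wt U$ of $U$ in $\wt X$ is simply connected. The preimage $\wt G$ of $G$ is a disjoint union of $2$-spheres, so the Thom isomorphism gives $H_3(\wt X,\wt U)\cong H_1(\wt G)=0$. Hence
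\[
H_2(\wt U)\to H_2(\wt X)\ \text{ is injective},\qquad H_3(\wt U)\to H_3(\wt X)\ \text{ is surjective}.
\]

Lift $h$ to a homotopy from $\wt D_0$ to $\wt D_1$. These disks have equal intersection numbers with each component of $\wt G$, so they meet the same component. They therefore agree for $r\le1$, as well as for $r\ge2$. Their restrictions to $1\le r\le2$ are annuli in $\wt U$ with the same boundary, and the difference of these annuli vanishes in $H_2(\wt X)$, hence in $H_2(\wt U)$. Since $\wt U$ is simply connected, we can homotope the annuli to agree on a spanning arc. The remaining $2$-cells differ by $0\in H_2(\wt U)=\pi_2(\wt U)$. So the annuli are homotopic rel boundary in $\wt U$, which gives a homotopy $h'$ of the required form.

The lifts of $h$ and $h'$ agree on $\partial(I\times D^2)$, so they differ by a class $\beta\in\pi_3(\wt X)$. The composite $\pi_3(\wt U)\to H_3(\wt U)\to H_3(\wt X)$ is onto. After changing $h'$ by a connected sum with a $3$-sphere in $U$, we may thus assume that $\beta$ is null-homologous. Then $\beta$ is a sum of classes $\pm(\alpha\circ\eta)$.

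It remains to see that adding such a class to a track does not change $\mu$. In the $6$-manifold $I\times\R\times X$, represent $\alpha$ by an embedded $2$-sphere disjoint from the track. Represent $\pm(\alpha\circ\eta)$ by a generic $3$-sphere in a thin tubular neighborhood of this $2$-sphere, and tube it to the track along a generic arc. The only new double points are those of the $3$-sphere. They have trivial group elements, because the neighborhood is simply connected.
\end{proof}

\section{Spinning a null-homotopic circle}

In this section $Y$ is any connected oriented $4$-manifold, with fundamental group $\pi$, and $\E$ is the space of embeddings $S^1\to\interior Y$. Fix a null-homotopic circle $c\in\E$ and a lift $\wt c$. The translates $g\wt c$ are disjoint circles in $\wt Y$.

A \bit{family} is a smooth map $F\colon Q\times S^1\to\interior Y$, where $Q$ is a $2$-disk, whose restriction to $\partial Q$ is a loop $\partial F$ in $\E$ based at $c$. Its track $(q,\theta)\mapsto(q,F_q(\theta))\in Q\times\interior Y$ has a lift determined by $\wt c$. We write $\mu(F)\in\Lambda$ for Wall's invariant of this track.

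Here is the local model for a double point of a family. Fix an even smooth function $b\colon\R\to[0,1]$ that equals $1$ near $0$, is supported in $(-1,1)$, and is non-increasing on $[0,1]$. In the box $V=[-2,2]^2\times\{|\zeta|\le2\}\subset\R^2\times\C$, consider for each complex $w$ with $|w|\le1$ the two arcs
\[
\ell_w(s)=\bigl(s,\,0,\,1+b(s)(w-1)\bigr),\qquad
\ell'_w(s)=\bigl(0,\,s,\,-1-b(s)(w-1)\bigr),\qquad |s|\le2 .
\]
They are disjoint unless $w=0$, when they cross once. With $\ell$ taken first, this crossing is a positive transverse double point of the track. The arcs $\ell_1$ and $\ell_1'$ are straight. The segment from $(0,0,1)\in\ell_1$ to $(0,0,-1)\in\ell_1'$ is the \bit{core} of the box.

\begin{definition}
A \bit{chart} for $c$ is an orientation-preserving embedding $e\colon V\to\interior Y$ such that $e^{-1}(c)=\ell_1\cup\ell_1'$ as oriented arcs. Replacing these arcs by $\ell_w\cup\ell_w'$, as $w$ runs once around the unit circle, defines the \bit{spin} $\sigma(e)\in\pi_1(\E,c)$. The \bit{group element} of $e$ is the $g\in\pi$ for which the core lifts to an arc from $\wt c$ to $g\wt c$. It is also the group element of the double point at $w=0$.
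\end{definition}

\begin{proof}[Proof of Lemma \ref{circles}]
We show that spins define a homomorphism $\sigma\colon\Lambda\to\pi_1(\E,c)$ such that $[\partial F]=\sigma(\mu(F))$ for every family $F$.

\step{1} \emph{A spin depends only on the group element of its chart.}
It suffices to show that two charts with the same group element are isotopic through charts. The space of ordered pairs of distinct points on a circle is connected. So, by sliding along $c$, we may assume that the two cores have the same endpoints. Their lifts starting on $\wt c$ then have the same endpoints, and the cores are homotopic rel endpoints. In dimension four, a generic homotopy of arcs is an isotopy that meets $c$ only at the endpoints and is never tangent to $c$ there. We may therefore assume that the cores are equal.

By uniqueness of tubular neighborhoods, a chart is now determined up to isotopy by a positive normal framing of the core, whose first vector points along $c$ at the initial point and whose second vector points along $c$ at the final point. Two such framings differ by a path in $SO(3)$ whose ends lie in two specified circles of rotations. The space of these paths is connected, because a circle of rotations generates $\pi_1(SO(3))$. This proves the claim.

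Every $g\in\pi$ is the group element of some chart, by general position. We write $\sigma(g)$ for the corresponding spin.

\step{2} \emph{Spins commute, and $\sigma(\bar g)=\sigma(g)^{-1}$.}
Any two group elements are realized by disjoint charts. Their spins can be performed independently, so they commute. Next, the map $\tau(x_1,x_2,\zeta)=(x_2,x_1,-\bar\zeta)$ preserves the orientation of $V$, reverses the core, and interchanges $\ell_w$ with $\ell'_{\bar w}$. If $e$ is a chart with group element $g$, then $e\circ\tau$ is a chart with group element $\bar g$, and its spin is that of $e$ run backwards.

\step{3} \emph{If $F$ is generic, with double points $\epsilon_1g_1,\dots,\epsilon_ng_n$, then $[\partial F]=\prod_i\sigma(g_i)^{\epsilon_i}$.}
For generic $F$, the circle $F_q$ is embedded except at finitely many interior points $q_i\in Q$, where it is immersed with a single double point. So $\partial F$ is a product of lassos, each of which follows a path out from $c$, runs around a small circle about one $q_i$, and returns.

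Since the track is self-transverse, the two branches of $F_{q_i}$ have independent tangent vectors at the crossing. Hence there is an orientation-preserving embedding $e_i\colon V\to Y$ in which they appear, in the given order, as $\ell_0$ and $\ell_0'$. For a circle close to $F_{q_i}$, the projections of the two branches to $\R^2$ cross once. Let $\delta\in\C$ be the difference of their $\C$-coordinates at this crossing. Such a circle is embedded exactly when $\delta\ne0$. On the model family, $\delta=2w$. On $F$, transversality says that $q\mapsto\delta$ is a local diffeomorphism at $q_i$, of sign $\epsilon_i$. Parametrize both families by $\delta$ and interpolate linearly between them. For small $\delta\neq0$ this passes through embedded circles. Thus our lasso is homotopic to $(\lambda\, m\,\lambda^{-1})^{\epsilon_i}$, where $m$ is the model loop $|w|=1$ in the box $e_i$, and $\lambda$ is a path in $\E$ from $c$ to the basepoint of $m$.

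Extend $\lambda$ to an ambient isotopy $\phi_t$. The loops
\[
\lambda|_{[0,t]}\cdot(\phi_t\phi_1^{-1}m)\cdot(\lambda|_{[0,t]})^{-1}
\]
form a based homotopy between $\lambda m\lambda^{-1}$ and $\phi_1^{-1}m$. The latter is the spin of the chart $\phi_1^{-1}\circ e_i$. This chart has group element $g_i$, because $\phi_t$ lifts to an equivariant isotopy of $\wt Y$.

\step{4} \emph{The spin $\sigma(1)$ is trivial.}
Fix a unit vector $v_0\in\R^3$. For $v\in S^2$ consider the immersed line
\[
k_v(s)=\bigl(s^2,\ s^3v_0+s\,b(s)v\bigr)\in\R\times\R^3 ,
\]
which is independent of $v$ for $|s|\ge1$. A double point of $k_v$ has preimages $\pm s$, where $s>0$ and $s^2v_0+b(s)v=0$. This forces $v=-v_0$ and $s^2=b(s)$. The last equation has exactly one positive root, and the root is simple. So the track of these lines has exactly one double point, which is transverse.

Arcs in $\R^4$ are unknotted, so we can choose coordinates on a ball in $Y$ in which $c$ is $k_{v_0}$. Viewing $S^2$ as a disk with its boundary collapsed to $v_0$, we obtain a family whose boundary loop is constant and whose only double point has group element $1$. Step 3 gives $\sigma(1)=1$.

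\smallskip
By Steps 1, 2 and 4, $\sigma$ extends to a homomorphism on $\Lambda$. By Step 3, $[\partial F]=\sigma(\mu(F))$, which is trivial when $\mu(F)=0$.
\end{proof}

\section{Converting homotopies to isotopies}

We return to the notation of Section \ref{surgery}. Let $\gamma$ be the loop in $\E$ that runs out from $c$ through the circles $A_0(\cdot,r)$, for $0\le r\le2$, and returns through the circles $A_1(\cdot,r)$.

\begin{lemma}\label{bulb}
If $\gamma$ is null-homotopic in $\E$, then $D_0$ and $D_1$ are isotopic by an isotopy supported away from $G$ and $\partial X$.
\end{lemma}

\begin{proof}
We first construct an isotopy of the annuli. Shrink $A_0$ along itself to the collar $r\ge2$, which it shares with $A_1$, and then expand this collar along $A_1$. This gives embedded annuli $C_t$, for $t\in I$, with $C_0=A_0$ and $C_1=A_1$. They are fixed near $\partial Y$, and their free boundary circles $\gamma_t$ trace out $\gamma$.

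Let $\gamma_{t,s}$ be a smooth based null-homotopy, with $\gamma_{t,0}=\gamma_t$ and $\gamma_{t,1}=\gamma_{0,s}=\gamma_{1,s}=c$. Apply isotopy extension with $t$ as a parameter; that is, extend the velocity field $\partial_s\gamma_{t,s}$ and integrate it. We obtain diffeomorphisms $\phi_t$ of $Y$, supported in the interior and depending smoothly on $t$, with $\phi_t\circ\gamma_t=c$ and $\phi_0=\phi_1=\mathrm{id}$. Then $A_t=\phi_t\circ C_t$ is an isotopy from $A_0$ to $A_1$ that fixes $c$ and is constant near $\partial Y$.

Now we pass back to $X$. Each $A_t$ leaves $c$ in a direction not tangent to $c$. So the functions $\theta$ and $r$ of \eqref{glue} are coordinates on $A_t$ near $c$. By compactness there is an $\varepsilon>0$ such that, for every $t$, the surface $A_t-c\subset X-G$ meets $B_\varepsilon\times S^2$ in the graph of a map
\[
u_t\colon B_\varepsilon-0\to S^2 ,
\]
where $B_\varepsilon\subset B$ is the disk of radius $\varepsilon$. These maps vary smoothly with $t$, and $u_0=u_1\equiv p$. Choose a smooth function $\chi\colon[0,\varepsilon]\to I$ equal to $0$ near $0$ and to $1$ near $\varepsilon$, and set
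\[
u_t'(z)=u_{\chi(|z|)t}(z).
\]
Then $u_t'$ equals $u_t$ near $\partial B_\varepsilon$, and it extends over $B_\varepsilon$ with the constant value $p$ near $0$. Replacing the graph of $u_t$ by the graph of $u_t'$ gives an isotopy of embedded disks $D_t'\subset X$, constant near $G$ and $\partial X$, with $D_0'=D_0$.

The disk $D_1'$ is $D_1$ with $B_\varepsilon\times p$ replaced by the graph of $u_1'$. This map equals $p$ near $0$ and near $\partial B_\varepsilon$. If $k$ is its degree, then the cycle $D_1'-D_1$ represents $k[G]\in H_2(X)$. But $D_1'$ and $D_1$ are both homotopic to $D_0$, so $k[G]=0$. Intersecting with $D_1$ gives $k=0$. Since $S^2$ is simply connected, it follows that $u_1'$ is homotopic to the constant map, relative to neighborhoods of $0$ and $\partial B_\varepsilon$. The graphs of this homotopy form an isotopy from $D_1'$ to $D_1$.

Both isotopies of disks are constant near $G$ and $\partial X$, so they extend to ambient isotopies supported away from $G$ and $\partial X$.
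\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize the disks as in Section \ref{surgery}. By Lemma \ref{off}, there is a homotopy $h$ with $\fq(h)=0$ that is constant for $r\le1$ and for $r\ge2$ and keeps the annulus $1\le r\le2$ in $U$. In polar coordinates it is a family of circles in $Y$:
\[
F_{t,r}(\theta)=h_t(re^{i\theta})\ \text{ for } 0<r\le2,\qquad F_{t,0}=c .
\]
The family is constant along the sides $r=0$ and $r=2$ of the rectangle $I\times[0,2]$, and its boundary loop is $\gamma$, up to orientation.

Compute $\fq(h)$ with the function $\rho=r^2$. Over $1\le r\le2$, the tracks of $h$ and $F$ are the same map to $I\times\R\times U$, up to reparametrizing the middle coordinate. Elsewhere neither track has double points. Since $\pi_1(X)\cong\pi_1(U)\cong\pi_1(Y)$, the group elements agree, and so $\mu(F)=\pm\fq(h)=0$. As $c$ is null-homotopic, Lemma \ref{circles} shows that $\gamma$ is null-homotopic in $\E$. Lemma \ref{bulb} gives the isotopy.
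\end{proof}

\begin{proof}[Proof of Corollary \ref{schwartz}]
Take $\omega=0$. By Theorem \ref{main}, $D_1$ is isotopic to $D_0=(D_0)_\omega$, rel boundary and away from $G$. Since the disks are isotopic, $\Dax(D_0,D_1)=0=\mathcal D(\omega)$.
\end{proof}

\begin{remark}
In fact the corollary holds for every $\omega$. Gabai's formula $\Dax(D,D_\omega)=\mathcal D(\omega)$ (see \cite[Theorem 4.9]{G2} and \cite[\S1.1]{KT1}) implies that $\fq(D,D_\omega)=0$. So if $D$ has a $\pi_1$-negligible dual $G$, Theorem \ref{main} shows that every $D_\omega$ is isotopic to $D$, and hence that $\mathcal D$ vanishes identically. This vanishing agrees with the formula for $\dax$ on Whitehead products in \cite[\S1.1]{KT1}, applied to $G$ and an immersed sphere dual to $G$. Schwartz \cite[Corollary 3.2]{S} states that $D_\omega$ is isotopic to $D$ whenever $\mathcal D(\omega)=0$. The argument given there covers the case in which $\omega+\bar\omega$ vanishes before passing to the quotient by $\dax(\pi_3(X))$.
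\end{remark}

\begin{remark}
Negligibility is used to move the homotopy off $G$, and to identify $\pi_1(Y)$ with $\pi$ and make $c$ null-homotopic. The second use is what removes the self-referential tubes. For an essential circle, sliding one end of a core around $c$ changes its group element, and the relation of Step 2 is twisted by the class of $c$, as in \cite[\S1.2]{K}. There is thus no conflict with Gabai's non-isotopic disks \cite{G2}, whose dual is not $\pi_1$-negligible once it is pushed into the interior.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} R. Budney, \emph{A family of embedding spaces}, Geom. Topol. Monogr. \textbf{13} (2008), 41--83.

\bibitem{BG} R. Budney and D. Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem{D} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

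\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{G1} D. Gabai, \emph{The $4$-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem{G2} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem{K} D. Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

\bibitem{KT1} D. Kosanovi\'c and P. Teichner, \emph{A new approach to light bulb tricks: disks in $4$-manifolds}, arXiv:2209.12015.

\bibitem{KT2} D. Kosanovi\'c and P. Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. \textbf{99} (2024), 799--860.

\bibitem{ST} R. Schneiderman and P. Teichner, \emph{Homotopy versus isotopy: spheres with duals in $4$-manifolds}, Duke Math. J. \textbf{171} (2022), 273--325.

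\bibitem{S} H. R. Schwartz, \emph{A $4$-dimensional light bulb theorem for disks}, arXiv:2109.13397.

\bibitem{Wa} C. T. C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem{Wh} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
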